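\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\hh}{\hat{\mathbf{h}}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Zb}{\bar{\mathbf{Z}}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Maximum Ratio Processing with Non-Ideal Hardware:\\
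A Short Proof of the Large-Array Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A base station with many antennas can average out the distortion from
its own hardware, but not the distortion from the user's hardware.
Bj\"ornson, Hoydis, Kountouris, and Debbah established this for massive
multiple-input multiple-output (MIMO) systems through a theorem on three
moments of the effective channel under unit-norm maximum ratio
processing. Its proof rests on seven lemmas and requires negative
moments of the norm of the channel estimate. This paper gives a short,
self-contained proof. All three quantities are homogeneous in the
beamforming vector, so one application of the Cauchy--Schwarz inequality
removes the random normalization from all of them. What remains is a
variance bound for two polynomials in Gaussian variables. The proof
covers correlated and rank-deficient channels, as well as non-Gaussian
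pilot interference that satisfies a variance condition. A few further
lines reduce the remainders from $\Ord(\sqrt N)$ to the optimal
$\Ord(1)$, where $N$ is the number of antennas.
\end{abstract}

\section{Introduction}

Massive MIMO obtains its array gain from coherent processing of many base
station (BS) antennas, based on channel estimates from uplink pilots
\cite{Marzetta2010,Hoydis2013}. Real transceivers distort both the pilots
and the data. It is therefore important to know which distortions survive
when the number of antennas, $N$, becomes large.

This question was answered in \cite{Bjornson2014} for an additive
distortion model: the capacity has a finite ceiling, which is set mainly
by the user equipment (UE). The central technical result is
\cite[Theorem~4]{Bjornson2014}. It determines the signal and distortion
terms obtained with the unit-norm beamformer $\hh/\|\hh\|_2$, where $\hh$
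is the channel estimate. The asymptotic lower capacity bounds of that
paper are derived from this theorem, and its scaling laws for power and
hardware quality build on those bounds. The difficulty lies in the
normalization. The estimate is not Gaussian, it is not independent of the
estimation error, and its squared norm per antenna remains random as $N$
grows.

The downlink bound was announced in \cite{Bjornson2013}, and the full
proof is in \cite[Appendix~C-C]{Bjornson2014}. That proof treats the three
terms separately and relies on seven auxiliary results
\cite[Lemmas~4--10]{Bjornson2014}. These include a perturbation inequality
for quotients and bounds on the expectations of $\|\hh\|_2^{-2}$ and
$\|\hh\|_2^{-4}$, expressed through the rank and smallest non-zero
eigenvalue of a matrix formed from the estimator. We know of no other
proof. Related analyses leave the beamformer unnormalized
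\cite{Bjornson2015} or normalize it by an average power
\cite{Hoydis2013,Sadeghi2017}. This avoids the quotient, but in the
presence of UE distortion it leads to a different limit.

This paper proves the theorem without estimating any random quotient of
that kind. We compare the unit-norm beamformer $\vv$ with
$\w=\hh/\sqrt\gamma$, where $\gamma$ is the mean of $\|\hh\|_2^2$ given
the UE distortion. If $f$ is homogeneous of degree one or two, then
\begin{equation}\label{eq:idea}
|f(\vv)-f(\w)|\le \big|1-\|\w\|_2^2\big|\,|f(\vv)|.
\end{equation}
The factor $f(\vv)$ is easy to bound, precisely because $\vv$ has unit
norm. The other factor is controlled by a single variance estimate.

The individual tools are known. The quantity $\gamma$ and the product
representation of the BS distortion are taken from \cite{Bjornson2014}.
The inequality $|1-t|\le|1-t^2|$ for $t\ge0$ is the usual way to pass from
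a squared norm to a norm \cite[Sec.~3.1]{Vershynin2018}. Variances are
bounded by the Poincar\'e--Nash inequality, whose use in MIMO analysis we
borrow from \cite{Hachem2008}. Our contribution is the way in which
\eqref{eq:idea} combines them.

Section~\ref{sec:model} defines the model. Section~\ref{sec:data} states
the theorem and its consequence for the capacity.
Section~\ref{sec:refine} sharpens the remainders and examines the
interference assumptions, and Section~\ref{sec:conclusion} concludes. The
complete proof of the theorem consists of the elementary facts in
Section~\ref{subsec:assumptions}, Lemma~\ref{lem:moments}, and
Appendix~\ref{proof:main}, together with the classical
Lemma~\ref{lem:poincare}.

\textbf{Notation:} Vectors and matrices are set in bold. The superscripts
$*$ and $H$ indicate conjugation and conjugate transposition, and
$[\vect x]_i=x_i$ is the $i$th entry of $\vect x$. We write $\|\cdot\|_2$
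for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius
norm, and $\CN$ for the circularly symmetric complex Gaussian
distribution. For complex $x$, $\Var\{x\}=\E\{|x-\E\{x\}|^2\}$. All
$\Ord(\cdot)$ terms refer to $N\to\infty$, are deterministic, and are
uniform in the antenna index.

\section{Channel and System Model}\label{sec:model}

We use the model of \cite{Bjornson2014}, in which an $N$-antenna BS serves
a single-antenna UE over the reciprocal Rayleigh fading channel
$\h\sim\CN(\vect0,\R)$.

\subsection{Uplink Pilot Model}

The UE sends a deterministic pilot $d$ with power $p=|d|^2>0$, and the BS
observes
\begin{equation}\label{eq:model}
\z=(d+\eta)\h+\diag(\bxi)\h+\bnu .
\end{equation}
Here $\eta\sim\CN(0,\kappa_t^{\mathrm{UE}}p)$ is the UE distortion and
$\bxi\sim\CN(\vect0,\kappa_r^{\mathrm{BS}}p\,\I)$. Given $\h$, the BS
distortion $\diag(\bxi)\h$ is thus Gaussian with independent entries of
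variance $\kappa_r^{\mathrm{BS}}p|h_i|^2$. The vector $\bnu$ is the sum of
receiver noise of variance $\sigma^2>0$ and interference with covariance
matrix $\vect S$. It has zero mean and covariance matrix
$\bSig=\vect S+\sigma^2\I$. The variables $\h,\eta,\bxi,\bnu$ are mutually
independent, and the parameters $d$, $\sigma^2$, and
$\kappa_t^{\mathrm{UE}},\kappa_r^{\mathrm{BS}}\ge0$ do not depend on $N$.

\subsection{Uplink Channel Estimation}

Let $\R_{\diag}$ be the diagonal part of $\R$, and define
\begin{equation}
\bPsi=p\kappa_r^{\mathrm{BS}}\R_{\diag}+\bSig,\qquad
\Zb=p(1+\kappa_t^{\mathrm{UE}})\R+\bPsi .
\end{equation}
The linear minimum mean square error estimate and its error covariance
matrix are
\begin{equation}
\hh=\A\z,\quad \A=d^*\R\Zb^{-1},\quad \vect C=\R-p\R\Zb^{-1}\R .
\end{equation}
We only use these formulas as definitions. Set
\begin{equation}
\tau=\tr(\R-\vect C)=d\,\tr(\A\R)=\tr(\A\Zb\A^H).
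\end{equation}
By \eqref{eq:model}, $\E\{\z\h^H|\eta\}=(d+\eta)\R$ and
$\E\{\z\z^H|\eta\}=|d+\eta|^2\R+\bPsi$. Hence
\begin{align}
\vartheta&\triangleq\E\{\h^H\hh\,|\,\eta\}=(1+d^{-1}\eta)\,\tau,
\label{eq:theta}\\
\gamma&\triangleq\E\{\|\hh\|_2^2\,|\,\eta\}
=\tr\big(\A(|d+\eta|^2\R+\bPsi)\A^H\big),\label{eq:gamma}
\end{align}
and $\E\{\gamma\}=\tau$.

\subsection{Asymptotic Assumptions}\label{subsec:assumptions}

We assume the following.
\begin{itemize}
\item[(A1)] $\|\R\|_2=\Ord(1)$ and $\|\vect S\|_2=\Ord(1)$.
\item[(A2)] $\liminf_N\tr(\R)/N>0$.
\item[(A3)] $\Var\{\|\A\bnu\|_2^2\}=\Ord(N)$.
\end{itemize}
Assumption (A1) gives $\|\Zb\|_2=\Ord(1)$ and
$\|\A\|_2\le\sqrt p\,\|\R\|_2/\sigma^2=\Ord(1)$. Since
$\bPsi\succeq\sigma^2\I$, (A2) yields a constant $c_0>0$ such that, for
all large $N$ and every $\eta$,
\begin{equation}\label{eq:gammalow}
\gamma\ge\sigma^2\|\A\|_F^2
\ge\frac{\sigma^2p\,\|\R\|_F^2}{\|\Zb\|_2^2}
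\ge\frac{\sigma^2p\,(\tr\R)^2}{N\|\Zb\|_2^2}\ge c_0N .
\end{equation}
In particular, $\tau\ge c_0N$.

\begin{remark}[Relation to the Original Hypotheses]\label{rem:hyp}
(A1) and (A2) are assumed in \cite{Bjornson2014}. The proof given there
also takes $\bnu$ to be Gaussian and independent of the channel; see
\cite[Lemmas~7 and~8]{Bjornson2014}. In that case (A3) holds
automatically, because
$\Var\{\|\A\bnu\|_2^2\}=\|\A\bSig\A^H\|_F^2\le N\|\A\|_2^4\|\bSig\|_2^2$.
Our hypotheses are thus weaker than those of the original proof.
Section~\ref{subsec:interference} shows that neither (A3) nor the
independence can simply be omitted.
\end{remark}

\section{Downlink and Uplink Data Transmission}\label{sec:data}

Maximum ratio processing uses $\vv=\hh/\|\hh\|_2$ for combining in the
uplink and $\vv^*$ for transmission in the downlink. (If $\hh=\vect0$, let
$\vv$ be any fixed unit vector.) Both directions are governed by the same
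three expectations.

\subsection{Moments of the Effective Channel}

The following is \cite[Theorem~4]{Bjornson2014}.

\begin{theorem}\label{thm:main}
Suppose that (A1)--(A3) hold, and let
\begin{equation}
\varphi=\frac{(1+d^{-1}\eta)\sqrt{\tr(\R-\vect C)}}
{\sqrt{\tr\big(\A(|d+\eta|^2\R+\bPsi)\A^H\big)}}
=\frac{\vartheta}{\sqrt{\tau\gamma}} .
\end{equation}
Then
\begin{align}
|\E\{\h^H\vv\}|^2&=|\E\{\varphi\}|^2\,\tr(\R-\vect C)+\Ord(\sqrt N),
\label{eq:T1}\\
\E\{|\h^H\vv|^2\}&=\E\{|\varphi|^2\}\,\tr(\R-\vect C)+\Ord(\sqrt N),
\label{eq:T2}\\
\sum_{i=1}^N\E\{|h_i|^2|v_i|^2\}&=\Ord(1).\label{eq:T3}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{proof:main}.
\end{IEEEproof}

The proof also explains where $\varphi$ comes from. By \eqref{eq:theta},
$\sqrt\tau\varphi$ is exactly the conditional mean, given $\eta$, of the
effective channel for the beamformer $\hh/\sqrt\gamma$. The array averages
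over $\h$, $\bxi$, and $\bnu$, but $\eta$ is common to all antennas and
stays in the limit.

\subsection{Lower Capacity Bounds}

For decoding without instantaneous channel knowledge, the technique of
\cite{Medard2000} gives the bound
${\tt C}\ge\alpha\log_2(1+{\tt SINR})$ \cite[Theorem~3]{Bjornson2014}. Here
$\alpha$ is the fraction of channel uses that carry data in the direction
considered, and
\begin{equation}\label{eq:SINR}
{\tt SINR}=\frac{m_1}
{(1+\kappa^{\mathrm{UE}})m_2-m_1+\kappa^{\mathrm{BS}}m_3+J},
\end{equation}
where $m_1,m_2,m_3$ are the left-hand sides of
\eqref{eq:T1}--\eqref{eq:T3}. The constants $\kappa^{\mathrm{UE}}$ and
$\kappa^{\mathrm{BS}}$ are the impairment levels of the hardware used in
that direction. The term $J$ is the mean power of interference and noise
at the detector, divided by the transmit power. This bound is needed only
for the next corollary, which recovers
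\cite[Corollaries~4 and~5]{Bjornson2014}.

\begin{corollary}\label{cor:capacity}
If (A1)--(A3) hold and $J=\Ord(N^n)$ with $0\le n<1$, then ${\tt SINR}$
equals
\begin{equation}\label{eq:SINRlimit}
\frac{|\E\{\varphi\}|^2+\Ord(N^{-1/2})}
{(1+\kappa^{\mathrm{UE}})\E\{|\varphi|^2\}-|\E\{\varphi\}|^2
+\Ord(N^{-1/2}+N^{n-1})}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Insert Theorem~\ref{thm:main} into \eqref{eq:SINR} and divide the
numerator and the denominator by $\tau\ge c_0N$.
\end{IEEEproof}

The BS distortion in the data phase has disappeared from the leading
terms. If the pilot is sent without distortion, then $\gamma=\tau$ and
$\varphi=1$. A UE receiver with impairment level
$\kappa_r^{\mathrm{UE}}>0$ then has the limiting downlink rate
$\alpha\log_2(1+1/\kappa_r^{\mathrm{UE}})$, which is the ceiling in
\cite[Corollary~2]{Bjornson2014}.

\section{Refinements and Their Limits}\label{sec:refine}

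Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Optimal Order of the Remainders}

The variance bounds behind Theorem~\ref{thm:main} give more than the
theorem states.

\begin{theorem}\label{thm:sharp}
Under (A1)--(A3), the remainders in \eqref{eq:T1} and \eqref{eq:T2} are
$\Ord(1)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{proof:sharp}.
\end{IEEEproof}

Consequently, $N^{-1/2}$ can be replaced by $N^{-1}$ in
\eqref{eq:SINRlimit}. The order is optimal. Take ideal hardware, $\R=\I$,
$\bnu\sim\CN(\vect0,\sigma^2\I)$, and $\rho=p/(p+\sigma^2)$. Then
$\varphi=1$, $\tau=\rho N$, and $\hh\sim\CN(\vect0,\rho\I)$ is independent
of $\h-\hh\sim\CN(\vect0,(1-\rho)\I)$. The remainder in \eqref{eq:T2}
equals $1-\rho$, and the one in \eqref{eq:T1} equals
$\rho\,\Gamma(N+\frac12)^2/\Gamma(N)^2-\rho N\to-\rho/4$.

\subsection{Role of the Pilot Interference}\label{subsec:interference}

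The mean and covariance matrix of the interference are not enough to
imply Theorem~\ref{thm:main}. Take ideal hardware, $\R=\vect S=\I$,
$d=\sigma^2=1$, and independent Gaussian receiver noise, so that
$\tau=N/3$ and $\varphi=1$.

First, let the interference be $b\vect g$, where
$\vect g\sim\CN(\vect0,\I)$ and $b$ is uniform on $\{0,\sqrt2\}$, both
independent of everything else. Given $b$, we have
$\z\sim\CN(\vect0,q\I)$ with $q=2+b^2$, and
$\h-\z/q\sim\CN(\vect0,(1-1/q)\I)$ is independent of $\z$. Hence
\begin{equation}
\E\{|\h^H\vv|^2\}=\E\Big\{\frac Nq+1-\frac1q\Big\}=\frac{3N+5}{8},
\end{equation}
which contradicts \eqref{eq:T2}. Only (A3) fails in this example.

Second, let the interference be $-\h$. Then $\vv$ is independent of $\h$,
so $\E\{\h^H\vv\}=0$, which contradicts \eqref{eq:T1}. Only the
independence fails in this example.

\section{Conclusion}\label{sec:conclusion}

The large-array behavior of unit-norm maximum ratio processing with
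non-ideal hardware follows from two facts. The relevant terms are
homogeneous in the beamformer, and $\h^H\hh$ and $\|\hh\|_2^2$ have
variances of order at most $N$ once the UE distortion is given. No
negative moments or rank conditions are involved. The same two facts
yield remainders of the optimal order.

\appendices

\section{A Classical Result on Gaussian Vectors}

The following Poincar\'e--Nash inequality can be found in
\cite{Hachem2008}. For completeness we include the standard proof by
Hermite expansion \cite{Chernoff1981}. In the derivatives, $g_k$ and
$g_k^*$ are treated as separate variables.

\begin{lemma}\label{lem:poincare}
If $\vect g\sim\CN(\vect0,\boldsymbol\Xi)$ and $F$ is a polynomial in the
entries of $\vect g$ and $\vect g^*$, then
\begin{equation}\label{eq:poincare}
\Var\{F\}\le\|\boldsymbol\Xi\|_2\sum_k
\E\bigg\{\Big|\frac{\partial F}{\partial g_k}\Big|^2
+\Big|\frac{\partial F}{\partial g_k^*}\Big|^2\bigg\}.
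\end{equation}
\end{lemma}
\begin{IEEEproof}
For $\boldsymbol\Xi=\I$, write $\vect g=(\vect x+\jmath\vect y)/\sqrt2$
and expand $F=\sum_{\mu}c_\mu H_\mu(\vect x,\vect y)$ in orthonormal
Hermite polynomials. The variance is $\sum_{\mu\ne0}|c_\mu|^2$. The sum in
\eqref{eq:poincare} is
$\E\{\|\nabla_{\vect x,\vect y}F\|_2^2\}=\sum_\mu|\mu|\,|c_\mu|^2$, where
$|\mu|$ is the degree of $H_\mu$. The general case follows from the chain
rule with $\vect g=\boldsymbol\Xi^{1/2}\vect g_0$ and
$\vect g_0\sim\CN(\vect0,\I)$.
\end{IEEEproof}

\section{Moments of the Channel Estimate}

\begin{lemma}\label{lem:moments}
Under (A1) and (A3), we have $\E\{|h_i\hat h_i|^2\}=\Ord(1)$ and
\begin{equation}\label{eq:variances}
\E\{|\h^H\hh-\vartheta|^2\}+\E\{(\|\hh\|_2^2-\gamma)^2\}=\Ord(N).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $\z=\vect s+\bnu$, where $s_i=a_ih_i$ and $a_i=d+\eta+\xi_i$. Let
$\vect b$ be deterministic with $\|\vect b\|_2=\Ord(1)$. Given
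$a_1,\ldots,a_N$, the scalar $\vect b^H\vect s$ is circularly symmetric
Gaussian with variance at most $\|\R\|_2\sum_i|b_i|^2|a_i|^2$. Therefore
\[
\E\{|\vect b^H\vect s|^4\}\le2\|\R\|_2^2\,\|\vect b\|_2^4\,\E\{|a_1|^4\}
=\Ord(1).
\]
The Gaussian variables $a_i$, $h_i$, and $\vect b^H\h$ also have bounded
fourth moments, while $\vect b^H\bnu$ has bounded variance and is
independent of $(a_i,h_i)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:products}
\E\{|c\,\vect b^H\h|^2\}+\E\{|c\,\vect b^H\z|^2\}=\Ord(1),
\quad c\in\{1,a_i,h_i\}.
\end{equation}
We can take $\vect b^H$ to be any row of $\A$, $\A^H$, or
$\vect B=\A^H\A$. This already gives $\E\{|h_i\hat h_i|^2\}=\Ord(1)$.

For fixed $(\eta,\bnu)$, both $F=\h^H\A\z$ and $G=\z^H\vect B\z$ are
polynomials in the Gaussian vector $(\h,\bxi)$ and its conjugate. The
covariance matrix of this vector has bounded norm. The derivatives are
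\begin{align*}
\frac{\partial F}{\partial h_i}&=a_i[\A^H\h]_i^*,&
\frac{\partial F}{\partial h_i^*}&=[\A\z]_i,\\
\frac{\partial F}{\partial \xi_i}&=h_i[\A^H\h]_i^*,&
\frac{\partial F}{\partial \xi_i^*}&=0,\\
\frac{\partial G}{\partial h_i}&=a_i[\vect B\z]_i^*,&
\frac{\partial G}{\partial \xi_i}&=h_i[\vect B\z]_i^*,
\end{align*}
and the remaining two derivatives of $G$ are the conjugates of the last
two. Each has a bounded second moment by \eqref{eq:products}.
Lemma~\ref{lem:poincare} thus gives
\[
\E\big\{\Var\{F|\eta,\bnu\}+\Var\{G|\eta,\bnu\}\big\}=\Ord(N).
\]
Since $\h$ and $\vect s$ have zero mean given $(\eta,\bnu)$, the
conditional means are $\E\{F|\eta,\bnu\}=\vartheta$ and
\[
\E\{G|\eta,\bnu\}=\gamma+\|\A\bnu\|_2^2-\E\{\|\A\bnu\|_2^2\}.
\]
Now \eqref{eq:variances} follows from (A3).
\end{IEEEproof}

\section{Proofs of the Theorems}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

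Let $\w=\hh/\sqrt\gamma$ and $\ell=\|\w\|_2$, so that $\w=\ell\vv$. Write
$\h^H\w=\sqrt\tau\varphi+e$, where $e=(\h^H\hh-\vartheta)/\sqrt\gamma$. By
\eqref{eq:theta}, \eqref{eq:gammalow}, and Lemma~\ref{lem:moments},
\begin{equation}\label{eq:small}
\begin{gathered}
\E\{e|\eta\}=0,\qquad \E\{|e|^2\}=\Ord(1),\\
\E\{(1-\ell^2)^2\}=\Ord(1/N).
\end{gathered}
\end{equation}
Suppose that $f$, which may depend on $\h$, satisfies
$f(t\vect u)=t^kf(\vect u)$ for all $t\ge0$, with $k=1$ or $k=2$. Then
$f(\vv)-f(\w)=(1-\ell^k)f(\vv)$ and $|1-\ell^k|\le|1-\ell^2|$, which is
\eqref{eq:idea}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:transfer}
\E\{f(\vv)\}=\E\{f(\w)\}+\Ord\Big(\sqrt{\E\{|f(\vv)|^2\}/N}\Big).
\end{equation}
We apply this three times, using $\|\vv\|_2=1$ to bound the last term.

\emph{1) $f(\vect u)=\h^H\vect u$.} Here
$\E\{|f(\vv)|^2\}\le\E\{\|\h\|_2^2\}=\Ord(N)$ and
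$\E\{f(\w)\}=\sqrt\tau\,\E\{\varphi\}$. Hence
$\E\{\h^H\vv\}=\sqrt\tau\,\E\{\varphi\}+\Ord(1)$. The left-hand side is
$\Ord(\sqrt N)$, so taking squared magnitudes gives \eqref{eq:T1}.

\emph{2) $f(\vect u)=|\h^H\vect u|^2$.} Here
$\E\{|f(\vv)|^2\}\le\E\{\|\h\|_2^4\}=\Ord(N^2)$ and
$\E\{f(\w)\}=\tau\E\{|\varphi|^2\}+\E\{|e|^2\}$. This gives
\eqref{eq:T2}.

\emph{3) $f(\vect u)=\sum_i|h_i|^2|u_i|^2$.} Here
$f(\vv)\le\max_i|h_i|^2$, so
$\E\{|f(\vv)|^2\}\le\sum_i\E\{|h_i|^4\}=\Ord(N)$. Moreover,
$\E\{f(\w)\}\le\sum_i\E\{|h_i\hat h_i|^2\}/(c_0N)=\Ord(1)$. This gives
\eqref{eq:T3}.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{proof:sharp}

Keep the notation above, and let $X=\h^H\vv$, $Y=\sqrt\tau\varphi$, and
$r=\sqrt{\tr(\R)}=\Ord(\sqrt N)$. Then $\ell X=Y+e$ and
$\E\{\ell^2|\eta\}=1$. Since $Y=\E\{\h^H\w|\eta\}$, the Cauchy--Schwarz
inequality gives $|Y|\le r$.

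If $\ell\le1$, then $|X-\ell X|\le(1-\ell)\|\h\|_2$. If $\ell>1$, then
$|X-\ell X|=(1-1/\ell)|Y+e|\le(\ell-1)r+|e|$. In both cases,
\[
|X-Y|\le r|1-\ell|+\big|\|\h\|_2-r\big|+2|e|.
\]
By \eqref{eq:small}, $\E\{(1-\ell)^2\}=\Ord(1/N)$. Furthermore,
\[
\E\{(\|\h\|_2-r)^2\}\le\frac{\Var\{\|\h\|_2^2\}}{r^2}
=\frac{\tr(\R^2)}{\tr(\R)}\le\|\R\|_2 .
\]
Hence $\E\{|X-Y|^2\}=\Ord(1)$.

Next, $\E\{\ell^2|\eta\}=1$ implies
$\E\{1-\ell|\eta\}=\frac12\E\{(1-\ell)^2|\eta\}$. The conditional bias
$\beta=\E\{X-Y|\eta\}=\E\{(1-\ell)X|\eta\}$ can therefore be written as
\[
\beta=\E\{(1-\ell)(X-Y)|\eta\}+\tfrac12Y\,\E\{(1-\ell)^2|\eta\}.
\]
The preceding bounds give $\E\{|\beta|\}=\Ord(N^{-1/2})$. Finally,
\begin{align*}
\E\{X\}&=\E\{Y\}+\E\{\beta\},\\
\E\{|X|^2\}&=\E\{|Y|^2\}+2\,\mathrm{Re}\,\E\{Y^*\beta\}+\E\{|X-Y|^2\}.
\end{align*}
Since $|Y|\le r$, both $|\E\{X\}|^2-|\E\{Y\}|^2$ and
$\E\{|X|^2\}-\E\{|Y|^2\}$ are $\Ord(1)$.\hfill$\blacksquare$

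\end{document}
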